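\documentclass[11pt,a4paper,reqno]{article}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\bs}{\boldsymbol}
\newcommand{\bX}{\bs X}\newcommand{\bY}{\bs Y}\newcommand{\bL}{\bs L}
\newcommand{\bv}{\bs v}\newcommand{\bz}{\bs z}\newcommand{\be}{\bs e}
\newcommand{\bmu}{\bs\mu}\newcommand{\bxi}{\bs\xi}
\newcommand{\btheta}{\bs\theta}\newcommand{\bomega}{\bs\omega}
\newcommand{\bfX}{\mathbf X}\newcommand{\bfM}{\mathbf M}
\newcommand{\E}{\mathbf E}\newcommand{\Prob}{\mathbf P}
\newcommand{\RR}{\mathbb R}\newcommand{\calM}{\mathcal M}
\newcommand{\calP}{\mathcal P}\newcommand{\calZ}{\mathcal Z}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\hL}{\widehat{\bs L}{}}

\title{The minimax rate for the sum of a sparse family of Poisson means}
\author{Claude}
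\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We observe $n$ independent $p$-dimensional vectors of scaled Poisson counts with
noise level $\sigma$ and intensities bounded by $\mu_\infty$. All but $s$ of them have a
known background intensity, and the goal is to estimate the total excess intensity.
Collier and Dalalyan bounded the risk by
$\sigma^2\mu_\infty(sp+s^2\sqrt p\log^{3/2}(np))$ for large counts, and left a gap of order
$\sqrt p$ with their lower bounds. We show that, for the least favourable background and
all values of the parameters, the minimax risk is of order
$\min\{\sigma^2\mu_\infty(sp+s^2\log(1+np/s^2)),\,s^2p\mu_\infty^2\}$.
We also find the exact rate for each individual background that is not too faint. For every
background we find it up to logarithmic factors, provided that $\mu_\infty\ge2\sigma^2$.
Finally, we give a polynomial-time estimator that improves on group thresholding when
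$\sqrt n\ll s\ll\sqrt{np}$, and prove that the remaining excess over the minimax rate
cannot be removed by polynomials of low degree.
\end{abstract}

\section{Introduction and problem formulation}

Write $\calP_p(\bmu)$ for the law of a vector of $p$ independent Poisson variables with
means $\mu_1,\dots,\mu_p$. The data are the independent columns of
$\bfX=[\bX_1,\dots,\bX_n]$, where
\[
\bX_i\sim\sigma^2\calP_p(\sigma^{-2}\bmu_i),\qquad i\in[n]:=\{1,\dots,n\}.
\]
The noise level $\sigma>0$ and a background $\bmu_0\in(0,\mu_\infty]^p$ are known. We
order the coordinates so that $\mu_{01}\ge\dots\ge\mu_{0p}$. For $s\in[n]$, let $\calM$ be
the set of matrices $\bfM=[\bmu_1,\dots,\bmu_n]$ with entries in $(0,\mu_\infty]$ for which
$S=\{i:\bmu_i\ne\bmu_0\}$ has at most $s$ elements. The functional of interest and
its minimax risk are
\[
\bL(\bfM)=\sum_{i\in[n]}(\bmu_i-\bmu_0),\qquad
R^*=\inf_{\hL}\sup_{\bfM\in\calM}\E\|\hL-\bL(\bfM)\|_2^2 .
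\]
Two benchmarks are the oracle $\hL_S=\sum_{i\in S}(\bX_i-\bmu_0)$ and the naive estimator
$\hL_{[n]}$. Their risks are at most $\sigma^2\mu_\infty sp$ and $\sigma^2\mu_\infty np$.

This problem was posed by \citet{CD18}. Their main theorem assumes that $\mu_\infty/\sigma^2$
exceeds a constant multiple of $\log(2np)$, and bounds the risk of group hard
thresholding by
\begin{equation}\label{old}
\sigma^2\mu_\infty\big(6sp+170s^2\sqrt p\,\log^{3/2}(2np)\big).
\end{equation}
They raise two questions, and the rate is left undetermined when $1\ll p\lesssim s^2$.

\smallskip\noindent\textbf{Question (Q1):} \textit{What is the order of $R^*$?}

\smallskip\noindent\textbf{Question (Q2):} \textit{What risk can be attained in polynomial time?}

\smallskip
To state our answers, put
\[
\ell(k)=\log\Big(1+\frac{nk}{s^2}\Big),\quad w_k=\ell(k)-\ell(k-1),\quad
\Psi=\sum_{k\in[p]}w_k\mu_{0k},\quad\Lambda=\log(3n).
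\]
For all $n,p,s,\sigma$ and $\mu_\infty$, we prove that
\begin{equation}\label{rateA}
\sup_{\bmu_0}R^*\asymp
\min\Big\{\sigma^2\mu_\infty\Big(sp+s^2\log\Big(1+\frac{np}{s^2}\Big)\Big),\ s^2p\mu_\infty^2\Big\}.
\end{equation}
This is the best possible bound of the form \eqref{old}. The dependence on the
background can be made exact under the following condition.

\smallskip\noindent\textbf{Assumption (B):} \textit{for some $\kappa\in(0,1]$, at least half of
the entries of $\bmu_0$ are greater than or equal to $\kappa\min(\mu_\infty,\sigma^2\Lambda)$.}

\smallskip\noindent
Under (B), with constants depending only on $\kappa$,
\begin{equation}\label{rateB}
R^*\asymp\min\big\{\sigma^2(\mu_\infty sp+s^2\Psi),\ s^2p\mu_\infty^2\big\}.
\end{equation}
Without (B) this formula is false. Theorem~\ref{th:faint} gives the right one, up to
logarithms, for every background. Regarding (Q2), for large counts the rate
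\begin{equation}\label{rateC}
\sigma^2\mu_\infty\big(sp+\min\{s^2\sqrt p,\ s\sqrt{np},\ np\}\big)
\end{equation}
is attainable in polynomial time up to logarithms. We prove a matching lower bound
for polynomials of low degree.

\subsection{Relation to previous work}

The lower bounds of \citet{CD18} are of order $\sigma^2\mu_\infty sp$ and
$\sigma^2\mu_{01}s^2\log(1+n/s^2)$.\footnote{Both tacitly require the perturbed intensities to
stay in $(0,\mu_\infty]$, since the estimator $\mathbf 0$ has risk at most $s^2p\mu_\infty^2$.}
The closest other work is \citet{CD19}, on Gaussian noise. There, greedy subset
selection attains $\sigma^2(sp+s^2\log n)$, while the lower bound is
$\sigma^2(sp+s^2\log(1+n/s^2))$. The best bound obtained in polynomial time is
$\sigma^2(sp+s^2\sqrt p\wedge np)$, up to logarithms. The authors note that their analysis of
the greedy estimator does not extend to Poisson data. They also leave a gap of order $p$
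for large $s$, which our proofs close as well (Section~\ref{sec:conc}). For real-valued linear
functionals of a sparse Gaussian vector, sharp rates are due to \citet{CCT}, \citet{CCTV}
and \citet{XH}.

Several of our tools are borrowed. Fitting a vector to univariate estimates of its
projections, and reweighting observations to control a second moment matrix, come from
robust mean estimation; see \citet{LM} for the former, and \citet{DKK} and \citet{DM} for the
latter. We use the adaptation method of \citet{Lepski}, priors with one signal per group
as in \citet{MJ}, and moment matching as in \citet{LNS} and \citet{WY}. The low-degree
bound adapts the cumulant argument of \citet{SW} to Poisson noise.

\subsection{Agenda}

Section~\ref{sec:upper} constructs the estimator and bounds its risk.
Section~\ref{sec:lower} proves the lower bounds and deduces \eqref{rateA} and
\eqref{rateB}. Faint backgrounds are treated in Section~\ref{sec:faint}, and (Q2) in
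Section~\ref{sec:poly}. Section~\ref{sec:conc} lists what remains open. The lemmas are
proved in Section~\ref{sec:lemmas}.

\subsection{Notation}

The symbols $C,c,\lesssim,\gtrsim,\asymp$ refer to universal constants, and $\|\cdot\|$ is the
spectral norm. Dividing the data by $\sigma^2$ reduces the problem to $\sigma=1$.
\emph{In all constructions and proofs we take $\sigma=1$}, and write $b_j=\mu_{0j}$ and
$B=\mu_\infty$. We set $\bY_i=\bX_i-\bmu_0$, and write $\bxi_i$ for $\bY_i$ when $i\notin S$.
A generic vector with this law is denoted by $\bxi$. With $\nu=s^2/n$, the weights $w_k$
are decreasing and
\begin{equation}\label{weights}
\frac1{\nu+k}\le w_k\le\frac1{\nu+k-1},\qquad w_1\le\Lambda .
\end{equation}
If $P_b$ is the Poisson probability mass function with mean $b$, then
\begin{gather}
\log\sum_xP_b(x)e^{u(x-b)}\le bu^2\qquad(|u|\le1),\label{mgf}\\
\sum_x\frac{P_{b+\theta}(x)P_{b+\theta'}(x)}{P_b(x)}=e^{\theta\theta'/b}.\label{chi}
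\end{gather}

\section{Directional soft thresholding estimator}\label{sec:upper}

We estimate each projection $\bv^\top\bL(\bfM)$ by soft thresholding, and then fit a vector
to these estimates. The Poisson tails are too heavy in directions that have a large
coordinate, so we discard those directions. To compensate, the fit is restricted to a cube,
because a long vector with bounded entries points in a retained direction.

We first work on a block $J\subset[p]$, to which all vectors are restricted. Take
$\beta\ge\max_{j\in J}b_j$ and $d\ge|J|$ such that $s^2\le nd$. Define
\[
h=\ell(d)+d/s,\qquad\lambda=\sqrt{h/\beta},\qquad t=2\sqrt{\beta h},\qquad
r^2=s^2\beta h=\beta\big(sd+s^2\ell(d)\big).
\]
Let $V=\{\bv\in\RR^J:\|\bv\|_2\le1,\ \|\bv\|_\infty\le1/\lambda\}$. By the usual volume
argument, there is $V_0\subset V$ with $|V_0|\le5^{|J|}$ and $V\subset V_0+V/2$. Let
$\eta(x)=\mathrm{sign}(x)(|x|-t)_+$. For a closed cube $\calZ\subset\RR^J$ with sides parallel to the
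axes, possibly depending on the data, set
\begin{equation}\label{block}
T(\bv)=\sum_{i\in[n]}\eta(\bv^\top\bY_i)-n\E\eta(\bv^\top\bxi),\qquad
\widehat\bz\in\arg\min_{\bz\in\calZ}\max_{\bv\in V_0}|T(\bv)-\bv^\top\bz| .
\end{equation}
We use two cubes of side $8s\beta$, the positive part being taken entrywise:
\[
\calZ^0(\beta)=\prod_{j\in J}[-sb_j,\,s(8\beta-b_j)],\qquad
\calZ^1(\beta)=\calZ^0(\beta)+\sum_{i\in[n]}(\bX_i-8\beta\mathbf 1)_+ .
\]
The estimator $\hL^{\rm DST}$ is assembled as follows.
\begin{itemize}
\item If $B\le\Lambda$, use the single block $J=[p]$, with $\beta=B$ and $\calZ=\calZ^0(B)$.
\item If $B>\Lambda$, let $\beta_m=2^m\Lambda$. Use the blocks $J_0=\{j:b_j\le\beta_0\}$ and
$J_m=\{j:\beta_m/2<b_j\le\beta_m\}$ for $m\ge1$, with $\beta=\beta_m$ and $\calZ=\calZ^1(\beta_m)$.
\end{itemize}
On a block with $s^2\le n|J|$, apply \eqref{block} with $d=|J|$. On the other blocks, use
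the naive estimator. Finally, project the result onto $\prod_{j\in[p]}[-sb_j,s(B-b_j)]$.

\begin{theorem}\label{th:upper}
For all values of the parameters and every $\bfM\in\calM$,
\[
\E\|\hL^{\rm DST}-\bL(\bfM)\|_2^2\lesssim
\min\Big\{\sigma^2\big(\mu_\infty sp+s^2\Psi+s^2(\mu_\infty\wedge\sigma^2\Lambda)\,\ell(p)\big),\
s^2p\mu_\infty^2\Big\}.
\]
In particular, the risk is at most a constant times the right-hand side of \eqref{rateA}.
\end{theorem}

\begin{proof}
The last box contains $\bL(\bfM)$ and has diameter $sB\sqrt p$. The projection therefore gives the
bound $s^2pB^2$ and does not increase the error. Since $\E\|\hL_S-\bL(\bfM)\|_2^2\le spB$,
it remains to compare the unprojected estimator with the oracle. We use two lemmas.

\begin{lemma}\label{lem:block}
Let $|S|\le s$, let $\calZ$ have deterministic side $W$, and let $\delta$ be the Euclidean distance
from $\hL_S$ to $\calZ$. There is a random variable $\Delta\ge0$ such that
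$\Prob(\Delta>Cyr)\le2e^{-yd}$ for all $y\ge1$, and
\[
\|\widehat\bz-\hL_S\|_2^2\lesssim(\Delta+\delta)^2+(\Delta+\delta)\lambda W .
\]
In particular, if $\E\delta^2\le r^2$, then $\E\|\widehat\bz-\hL_S\|_2^2\lesssim r^2+shW$.
\end{lemma}

\begin{lemma}\label{lem:clip}
Let $\beta\ge\Lambda$ and $X\sim\calP(b)$ with $b\le\beta$. Then $\E(X-8\beta)_+^2\le(3n)^{-6}$,
and $X\wedge8\beta-\E(X\wedge8\beta)$ has sub-Gaussian norm at most $C\sqrt\beta$. If
moreover $\max_{j\in J}b_j\le\beta$ and $|S|\le s$, the distance $\delta$ from $\hL_S$ to
$\calZ^1(\beta)$ satisfies $\E\delta^2\le|J|n^{-4}$.
\end{lemma}

On every block, the mean squared distance to the oracle is at most
\begin{equation}\label{perblock}
C\beta\big(s|J|+s^2\ell(|J|)\big).
\end{equation}
Indeed, if $s^2>n|J|$, it is at most $n|J|\beta\le s^2\beta\ell(|J|)/\log2$. Otherwise we apply
Lemma~\ref{lem:block} with $shW=8r^2$. Its condition $\E\delta^2\le r^2$ follows from
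Lemma~\ref{lem:clip} when $B>\Lambda$. When $B\le\Lambda$, it follows from
$\bL(\bfM)\in\calZ^0(B)$, which gives $\E\delta^2\le spB$.

This settles the case $B\le\Lambda$. If $B>\Lambda$, every nonempty block has $\beta_m\le2B$,
and $J_0$ contributes at most $C\Lambda(sp+s^2\ell(p))$. For the other blocks, note that
\[
\Psi=\int_0^\infty\ell\big(\#\{j:b_j>x\}\big)\,dx
\ge\sum_{m\ge1}\int_{\beta_m/4}^{\beta_m/2}\ell(|J_m|)\,dx
=\frac14\sum_{m\ge1}\beta_m\ell(|J_m|).
\]
Summing \eqref{perblock} proves the bound. The last claim holds because $\Psi\le B\ell(p)$.
\end{proof}

Group hard thresholding does not require $s$ or $\mu_\infty$. We can dispense with them too,
at the price of replacing $p$ by $p+\Lambda$. Under the hypothesis of \citet{CD18}, the next
bound is at most $C\sigma^2\mu_\infty(sp+s^2\log(2np))$.

\begin{proposition}\label{prop:adapt}
Let $d=p+\Lambda$. There is an estimator depending only on $\sigma$ and $\bmu_0$ whose risk on $\calM$
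is at most $C\sigma^2(\mu_\infty\vee\sigma^2\Lambda)(sd+s^2\log(1+nd/s^2))$, for all $s$ and $\mu_\infty$.
\end{proposition}

\begin{proof}
Take $J=[p]$, $\beta=b_1\vee\Lambda$ and $m_0=\min(n,\lfloor\sqrt{nd}\rfloor)$. For $m\le m_0$,
let $\widehat\bz_m$ and $r_m$ be defined as above, with $m$ in place of $s$ and with the cube $\calZ^1(\beta)$.
Set $\widehat\bz_{m_0+1}=\hL_{[n]}$ and $r_{m_0+1}=\sqrt{n\beta d}$. Let $\mathcal B_m$ be the closed
ball with centre $\widehat\bz_m$ and radius $C_0r_m$. The estimator $\hL$ is any point of
$\bigcap_{m\ge\widehat m}\mathcal B_m$, where $\widehat m$ is the least index for which this set is nonempty.

Let $s'=s\wedge(m_0+1)$. For a large constant $C_0$, we have
$\Prob(\hL_S\notin\mathcal B_m)\lesssim n^{-3}$ whenever $m\ge s'$. For $m\le m_0$, this follows from
Lemma~\ref{lem:block} with $y=3$, Lemma~\ref{lem:clip} and Markov's inequality. For $m=m_0+1$,
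split $\bs\zeta=\hL_{[n]}-\hL_S=\sum_{i\notin S}\bxi_i$ by clipping the counts at $8\beta$.
The centred clipped part is sub-Gaussian, so its norm is at most $C\sqrt{n\beta d}$ with probability
$1-n^{-3}$. The centred remainder has second moment at most $np(3n)^{-6}$.

Hence, outside an event of probability $O(n^{-2})$, we have $\widehat m\le s'$ and
$\|\hL-\hL_S\|_2\le2C_0r_{s'}$. Here $r_{s'}^2\lesssim\beta(sd+s^2\ell(d))$. On the exceptional event,
$\|\hL-\hL_S\|_2\le C_0\sqrt{n\beta d}+\|\bs\zeta\|_2$. Since
$\E\|\bs\zeta\|_2^4\lesssim(np\beta)^2$, this event contributes $O(\beta d)$ by the
Cauchy--Schwarz inequality.
\end{proof}

\section{Lower bounds on the minimax risk}\label{sec:lower}

Two-hypothesis arguments do not produce the factor $p$ inside the logarithm in \eqref{rateA}. We use
priors under which many coordinates are hard to estimate at once. The delicate point is
\eqref{rateB}: coordinates of different scales share the same support $S$, so each scale
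carries information that helps to estimate the others.

\begin{theorem}\label{th:lower}
For all values of the parameters and every $k\in[p]$,
\begin{align}
R^*&\gtrsim\min\{\sigma^2\mu_\infty sp,\ s^2p\mu_\infty^2\},\label{low1}\\
R^*&\gtrsim s^2\sum_{j\le k}\mu_{0j}\min\{\sigma^2\ell(k)/k,\ \mu_{0j}\},\label{low2}\\
R^*&\gtrsim s^2\sum_{j\le p}\mu_{0j}\min\{\sigma^2w_j,\ \mu_{0j}\}.\label{low3}
\end{align}
\end{theorem}

\begin{proof}
Let $\omega_1,\dots,\omega_p$ be independent uniform signs, and let $I$ denote mutual information.
Pinsker's inequality, applied to the posterior law of $\omega_j$, gives
\begin{equation}\label{pinsker}
\E\,\mathbf{Var}(\omega_j\mid\bfX)\ge1-2I(\omega_j;\bfX).
\end{equation}

To prove \eqref{low1}, give each of the first $s$ columns the intensity $(B/2+a\omega_j)_{j\in[p]}$, where
$a^2=\min(B/s,B^2)/8$. Then $I(\omega_j;\bfX)\le sa^2/(B/2)\le1/4$. By \eqref{pinsker}, the
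Bayes risk is at least $ps^2a^2/2$.

For the other two bounds, form $s$ disjoint groups of $g=\lfloor n/s\rfloor$ columns, so that
$s/g\le2\nu$. Independently in each group, choose one column uniformly and give it the intensity
$\bmu_0+\btheta$. All other columns have intensity $\bmu_0$. Then $\bL(\bfM)=s\btheta$.
Let $\Prob_{\btheta}$ be the resulting law of $\bfX$.

\begin{lemma}\label{lem:one}
Suppose that $|\theta_j|\le b_j/2$ for all $j$, and put $A=\sum_j\theta_j^2/b_j$. If $\btheta^j$ is
obtained from $\btheta$ by setting its $j$-th entry to zero, then
$\KL(\Prob_{\btheta}\|\Prob_{\btheta^j})\le4\nu e^{4A}\theta_j^2/b_j$.
\end{lemma}

\begin{lemma}\label{lem:multi}
Let $K\ge\nu$ be an integer, and let $J_1,\dots,J_M\subset[p]$ be disjoint with $|J_m|=2^{m-1}K$.
For $j\in J_m$, let $\theta_j=a_j\omega_j$, where $0\le a_j<b_j$ and $a_j^2/b_j\le1/(800|J_m|)$.
Let $\theta_j=0$ elsewhere. Then, for every $m$,
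\[
I_m:=I\big((\omega_j)_{j\in J_1\cup\dots\cup J_m};\bfX\big)\le2^{m/2}K/8 .
\]
\end{lemma}

For \eqref{low2}, take $\theta_j=-a_j(1+\omega_j)/2$ with
$a_j^2=b_j\min\{\ell(k)/k,b_j\}/16$ for $j\le k$, and $\theta_j=0$ for $j>k$.
This prior is supported on $\calM$, and $A\le\ell(k)/16$. Write $x=k/\nu$. Conditioning on the other
signs and using Lemma~\ref{lem:one}, we get
\[
I(\omega_j;\bfX)\le\E\,\KL(\Prob_{\btheta}\|\Prob_{\btheta^j})
\le\frac{(1+x)^{1/4}\log(1+x)}{4x}\le\frac14 .
\]
By \eqref{pinsker}, the Bayes risk is at least $s^2\sum_{j\le k}a_j^2/8$.

For \eqref{low3}, consider the nonincreasing sequence $u_j=b_j\min(w_j,b_j)$, $j\in[p]$.
Let $k_*=\#\{j:b_j>B/2\}$ and $K=\max(\lceil\nu\rceil,k_*)$. We first show that
\begin{equation}\label{head}
R^*\gtrsim s^2\sum_{j\le K\wedge p}u_j\ge\frac{s^2}2\sum_{j\le2K\wedge p}u_j .
\end{equation}
This follows from \eqref{low2} with $k=K\wedge p$. Indeed, if $K=\lceil\nu\rceil$, then
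$\ell(k)/k\ge w_k\ge w_1/3$ by \eqref{weights}. If $K=k_*$, then
$\sum_{j\le k}u_j\le kB\min\{\ell(k)/k,B\}$, and $b_j>B/2$ for $j\le k$.

It remains to treat the indices $j>2K$, when there are any. Let $k_m=2^mK$, and let $M$ be the largest
integer with $k_M\le p$. For $m\in[M]$, put $J_m=\{k_{m-1}+1,\dots,k_m\}$ and
$a_j^2=u_{k_m}/800$ for $j\in J_m$. Then $a_j<b_j\le B/2$, so the prior of
Lemma~\ref{lem:multi} is supported on $\calM$. Its other condition holds because
$u_{k_m}/b_j\le w_{k_m}\le1/|J_m|$. As the signs are independent,
$\sum_{j\in J_m}I(\omega_j;\bfX)\le I_m\le|J_m|/4$. Now \eqref{pinsker} yields
\[
R^*\gtrsim s^2\sum_{m\in[M]}k_mu_{k_m}\ge s^2\sum_{2K<j\le p}u_j .
\]
Together with \eqref{head}, this is \eqref{low3}.
\end{proof}

\begin{corollary}
Relation \eqref{rateA} always holds, and \eqref{rateB} holds under Assumption (B).
\end{corollary}

\begin{proof}
Let $k=\lceil p/2\rceil$, so that $\ell(k)\ge\ell(p)/2$. Under (B), we have
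$\Psi\ge b_k\ell(k)\ge\kappa(B\wedge\Lambda)\ell(p)/2$. Theorem~\ref{th:upper} therefore gives the upper
bound in \eqref{rateB}.

If $B\le\Lambda$, then $b_k\ge\kappa B$, and \eqref{low2} gives
$R^*\gtrsim\kappa^2s^2\min\{B\ell(p),pB^2\}\ge\kappa^2s^2\min\{\Psi,pB^2\}$.
If $B>\Lambda$, then $b_j\ge\kappa\Lambda\ge\kappa w_j$ for $j\le k$, and \eqref{low3} gives
$R^*\gtrsim\kappa s^2\Psi$. In both cases, adding \eqref{low1} proves \eqref{rateB}.
The background $\bmu_0=(B/2)\mathbf 1$ satisfies (B) with $\kappa=1/2$ and has $\Psi=B\ell(p)/2$.
This proves the lower bound in \eqref{rateA}.
\end{proof}

\section{Faint backgrounds}\label{sec:faint}

When the background is faint, a signal can hide among isolated counts. This produces a term of
order $\sigma^4$, which has no Gaussian counterpart. Define
\[
\Phi=\sigma^2\mu_\infty sp+\max_{k\in[p]}\min\Big\{nk\sigma^2\mu_{0k},\
s^2\Big(\sigma^2\mu_{0k}+\frac{\sigma^4}k\Big)\Big\}.
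\]
The condition of the next theorem is weaker than the one under which \eqref{old} was obtained.

\begin{theorem}\label{th:faint}
If $\mu_\infty\ge2\sigma^2$, then for every background
$\Phi\log^{-4}(3n)\lesssim R^*\lesssim\Phi\log^3(3np)$.
\end{theorem}

For example, take $\sigma=p=1$, $s=\lceil n^{1/3}\rceil$, $\mu_{01}=s^2/n$ and $\mu_\infty=13\log(2n)$.
Then $\Phi\ge n^{2/3}$, whereas the right-hand side of \eqref{rateB} is $O(n^{1/3}\log n)$.
So (B) cannot simply be dropped.

\begin{proof}
We begin with the upper bound, and write $\bar\Lambda=\log(3np)$. By the proof of
Theorem~\ref{th:upper}, the coordinates with $b_j>\Lambda$ cost $O(spB+s^2\Psi)$. By
\eqref{weights}, $s^2b_kw_k\le2\Lambda\Phi/k$, so this cost is $O(\bar\Lambda^2\Phi)$. On the
coordinates with $b_j\le1/n$, the naive estimator is within mean squared distance $p$ of the oracle.

Split the remaining coordinates into $O(\Lambda)$ blocks on which $\beta/2<b_j\le\beta$, with
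$1/n\le\beta\le\Lambda$. Fix such a block, of size $k$. The naive estimator costs at most
$nk\beta$ there. If $s^2\le nk$, we may also use \eqref{block} with $d=k$ and one of two cubes.
The first is $\calZ^1(\Lambda)$. The second is centred at $\hL_{[n]}$ and has side $4\Lambda\sqrt{n\beta}$.
Both satisfy $\E\delta^2\le k\beta\le r^2$. For the first, this is Lemma~\ref{lem:clip}. For the second,
\eqref{mgf} shows that each coordinate $\zeta$ of $\hL_{[n]}-\hL_S$ satisfies
\[
\E\big(|\zeta|-2\Lambda\sqrt{n\beta}\big)_+^2\le n\beta\,\E e^{|\zeta|/\sqrt{n\beta}-2\Lambda}
\le2en\beta(3n)^{-2}\le\beta .
\]
With the smaller cube, Lemma~\ref{lem:block} bounds the cost by
$C(s\ell(k)+k)(s\beta+\Lambda(s\wedge\sqrt{n\beta}))$. In all cases, the best of these choices costs at most
a constant times
\[
sk\Lambda+\bar\Lambda^2\big(\min\{nk\beta,s^2\beta\}+\min\{nk\beta,s^2,s\sqrt{n\beta}\}\big).
\]
Since $b_{k'}>\beta/2$ for every $k'\le k$, both minima are $O(\Phi)$. To see this, use the index $k$
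in the definition of $\Phi$ for the first, and the index $k\wedge\lceil s/\sqrt{n\beta}\rceil$ for the second.
Summing over the blocks gives the upper bound.

The lower bound rests on a univariate result.

\begin{lemma}\label{lem:uni}
If $p=\sigma=1$ and $B\ge2$, then $R^*\gtrsim\Lambda^{-4}\min(nb_1,s^2)$.
\end{lemma}

The term $spB$ of $\Phi$ is covered by \eqref{low1}. Fix $k\in[p]$. If $kb_k\ge1$, the $k$-th term of the
maximum is at most $2b_k\min(nk,s^2)$, and this is $O(R^*)$ by \eqref{low2}. If $kb_k<1$, that
term is at most $2\min(nkb_k,s^2/k)$, which is at most $spB$ when $k>s$.

Suppose then that $k\le s$. The class $\calM$ contains every matrix with entries in $(0,B]$ that
differs from the background only in its first $k$ rows, and in at most $\lfloor s/k\rfloor$
entries of each. These rows form independent univariate problems. By the minimax theorem, the minimax
risk of each is a supremum of Bayes risks, and Bayes risks add under product priors.
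Lemma~\ref{lem:uni} therefore gives $R^*\gtrsim\Lambda^{-4}k\min(nb_k,s^2/k^2)$.
\end{proof}

\section{Estimators computable in polynomial time}\label{sec:poly}

The number of directions in \eqref{block} can be exponential in $p$. A tractable alternative is to
select the columns whose removal brings the second moment matrix down to that of the background.
With $\mathbf\Sigma=\sigma^2\mathrm{diag}(\bmu_0)$, define
\[
\widehat{\bs q}\in\arg\min_{\bs q\in[0,1]^n,\ \|\bs q\|_1\le s}
\lambda_{\max}\Big(\sum_{i\in[n]}(1-q_i)\bY_i\bY_i^\top-n\mathbf\Sigma\Big),\qquad
\hL^{\rm SDP}=\sum_{i\in[n]}\widehat q_i\bY_i .
\]
This is a semidefinite program. The proof below shows that it suffices to solve it to additive
accuracy $\sigma^4$, which takes polynomial time.

\begin{theorem}\label{th:sdp}
For every $\bfM\in\calM$,
\[
\E\|\hL^{\rm SDP}-\bL(\bfM)\|_2^2\lesssim
\sigma^2(\mu_\infty\vee\sigma^2\Lambda)\big(sp+s\sqrt{np}+s^2\log(en/s)\big).
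\]
\end{theorem}

\begin{proof}
Set
\[
E_1=\Big\|\sum_{i\notin S}\bxi_i\bxi_i^\top-n\mathbf\Sigma\Big\|,\qquad
E_2=\max_{U\subset S^c,\,|U|\le s}\Big\|\sum_{i\in U}\bxi_i\bxi_i^\top\Big\| .
\]
By convexity, $\|\sum_{i\notin S}\widehat q_i\bxi_i\bxi_i^\top\|\le E_2$. Comparing
$\widehat{\bs q}$ with the indicator of $S$ then gives
$\|\sum_{i\in S}(1-\widehat q_i)\bY_i\bY_i^\top\|\le2E_1+E_2$. Any optimization error is simply
added to this bound. For $c_i\ge0$, the Cauchy--Schwarz inequality gives
$\|\sum c_i\bs y_i\|_2^2\le(\sum c_i)\|\sum c_i\bs y_i\bs y_i^\top\|$. Therefore
\[
\|\hL^{\rm SDP}-\hL_S\|_2^2
=\Big\|\sum_{i\notin S}\widehat q_i\bxi_i-\sum_{i\in S}(1-\widehat q_i)\bY_i\Big\|_2^2\le4s(E_1+E_2).
\]

Let $\beta=b_1\vee\Lambda$. For $i\notin S$, obtain $\tilde\bxi_i$ by clipping the entries of $\bX_i$ at
$8\beta$ and centring. Let $\bs\Xi$ and $\tilde{\bs\Xi}$ be the matrices with columns $\bxi_i$ and $\tilde\bxi_i$.
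Replacing $\bxi_i$ by $\tilde\bxi_i$ changes each sum $\sum_{i\in U}\bxi_i\bxi_i^\top$ by at most
$\|\bs\Xi-\tilde{\bs\Xi}\|_F(\|\bs\Xi\|_F+\|\tilde{\bs\Xi}\|_F)$ in spectral norm. By Lemma~\ref{lem:clip},
this quantity has expectation at most $p\beta$.

The $\tilde\bxi_i$ are i.i.d.\ with sub-Gaussian norm $O(\sqrt\beta)$. By
\citet[Remark 5.40]{V}, for each fixed $U\subset S^c$ and $x>0$, with probability at least $1-2e^{-x}$,
\[
\Big\|\sum_{i\in U}(\tilde\bxi_i\tilde\bxi_i^\top-\E\tilde\bxi_i\tilde\bxi_i^\top)\Big\|
\lesssim\beta\big(\sqrt{|U|(p+x)}+p+x\big).
\]
The choice $U=S^c$ gives $\E E_1\lesssim\beta(\sqrt{np}+p+s)$. A union bound over at most
$(en/s)^s$ sets gives $\E E_2\lesssim\beta(p+s\log(en/s))$. Adding the risk of the oracle completes the proof.
\end{proof}

Consider a constant background $\mu_{0j}=\mu_\infty/2\ge13\sigma^2\log(2np)$, for which \eqref{old} applies.
Use group hard thresholding if $s\le\sqrt n$, the estimator $\hL^{\rm SDP}$ if $\sqrt n<s\le\sqrt{np}$, and the
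naive estimator otherwise. This attains \eqref{rateC} up to logarithms. The gain over the two older estimators
reaches $p^{1/4}$ at $s=\sqrt n\,p^{1/4}$ when $p\le n$.

The first term of \eqref{rateC} is unavoidable by \eqref{low1}. We now show that the second is
unavoidable for polynomials of low degree. Let $\pi_a$ be the prior under which
\[
\mu_{ij}=\mu_{0j}+a\,u_i\omega_j,
\]
where the $u_i$ are Bernoulli variables with mean $\epsilon=s/(2n)$, the $\omega_j$ are uniform signs, and
all are independent.

\begin{theorem}\label{th:lowdeg}
Let $\bmu_0=\bar\mu\mathbf 1$ with $\sigma^2\le\bar\mu\le\mu_\infty/2$, and let $s\ge8$ and $D\ge1$.
There is $a\in(0,\bar\mu/2]$, for which $\pi_a(\calM)\ge1-e^{-s/6}$, with the following property.
Every estimator whose coordinates are polynomials of degree at most $D$ in $\bfX$ satisfies
\[
\E_{\pi_a}\|\hL-\bL(\bfM)\|_2^2\gtrsim D^{-3}\sigma^2\bar\mu\,\min\{s^2\sqrt p,\ s\sqrt{np},\ np\}.
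\]
\end{theorem}

\begin{proof}
Write $b=\bar\mu$, $\bar\nu=\nu\vee1$ and $\Gamma=\max(\bar\nu,\sqrt{p\bar\nu})$. Take
$a^2=b/(440D^3\Gamma)$. Then $a\le b/2$, and the bound on $\pi_a(\calM)$ is Chernoff's inequality.

\begin{lemma}\label{lem:cum}
For this $a$, every polynomial $f$ of degree at most $D$ satisfies
$(\E[\omega_1f(\bfX)])^2\le\frac14\E f(\bfX)^2$.
\end{lemma}

It follows that $\E(f(\bfX)-\omega_j)^2\ge3/4$ for all such $f$ and, by symmetry, all $j$. The $j$-th
coordinate of $\bL(\bfM)$ is $a\omega_j\sum_iu_i$. Its $L^2$ distance from $as\omega_j/2$ is at most
$a\sqrt{s/2}\le as/4$. Its $L^2$ distance from any such $f$ is therefore at least $as(\sqrt3-1)/4$.
The risk is thus at least $cps^2a^2$, and $ps^2/\Gamma=\min\{s^2\sqrt p,s\sqrt{np},np\}$.
\end{proof}

\section{Concluding remarks and outlook}\label{sec:conc}

The factor $\sqrt p$ in \eqref{old} is statistically unnecessary, but it appears to be needed for fast
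computation. When $s=p=\sqrt n$, for instance, the minimax rate is $n\log n$ in units of
$\sigma^2\mu_\infty$, while polynomials of logarithmic degree incur $n^{5/4}$ up to logarithms.

The same proofs show that the minimax rate in the Gaussian model of \citet{CD19} is
\[
\sigma^2\big(sp+s^2\log(1+np/s^2)\big).
\]
For the upper bound, take $J=[p]$, $\beta=1$, $\calZ=\RR^p$, and let $V$ be the unit ball. The cube is not needed in
Lemma~\ref{lem:block}, because $N(\cdot)$ in its proof is then the Euclidean norm. For the lower bound, repeat the
proofs of \eqref{low1} and \eqref{low2} with $a^2=1/(8s)$, $k=p$ and $a_j^2=\ell(p)/(16p)$.
The Gaussian analogue of \eqref{chi} has right-hand side $e^{\theta\theta'}$.

Three points remain open. For an individual background violating (B), Theorem~\ref{th:faint} leaves a
logarithmic gap. If in addition $\mu_\infty<2\sigma^2$, we only have the bounds of
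Theorems~\ref{th:upper} and~\ref{th:lower}, which need not match. Finally,
Theorem~\ref{th:lowdeg} is unconditional but concerns polynomial estimators only. It is evidence,
not a proof, that \eqref{rateC} is optimal among all polynomial-time methods.

\section{Proofs of the lemmas}\label{sec:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:block}]
Let $\Delta=\max_{\bv\in V_0}|T(\bv)-\bv^\top\hL_S|$. Fix $\bv\in V_0$ and put $U=\eta(\bv^\top\bxi)$.
We have $|\eta(x)-x|\le t$ and $|\E U|\le\sqrt\beta$. Since $h\ge\log2$, this gives
\[
|T(\bv)-\bv^\top\hL_S|\le Cr+\Big|\sum_{i\notin S}\big(\eta(\bv^\top\bxi_i)-\E U\big)\Big| .
\]
As $\lambda\|\bv\|_\infty\le1$, \eqref{mgf} yields $\E e^{\pm\lambda\bv^\top\bxi}\le e^h$. Because
$\lambda t=2h$, we get $\Prob(|U|>x)\le2e^{-h-\lambda x}$, and hence
$\E|U|^m\le2e^{-h}m!\lambda^{-m}$. Therefore
\[
\log\E e^{u(U-\E U)}\le4e^{-h}u^2/\lambda^2\qquad(|u|\le\lambda/2).
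\]
By Chernoff's bound, the sum above exceeds $4\lambda^{-1}(\sqrt{ne^{-h}x}+x)$ in absolute value with probability at
most $2e^{-x}$. Take $x=3yd$. Since $ne^{-h}\le s^2/d$, $d\le sh$ and $sh/\lambda=r$, this threshold
is at most $Cyr$. A union bound over $|V_0|\le e^{2d}$ directions proves the tail bound for $\Delta$.

Let $\bz^*$ be the point of $\calZ$ nearest to $\hL_S$, and let $\be=\widehat\bz-\bz^*$. By the definition of
$\widehat\bz$, we have $\max_{V_0}|\bv^\top\be|\le2(\Delta+\delta)$. The inclusion $V\subset V_0+V/2$ then gives
$N(\be):=\sup_V\bv^\top\be\le4(\Delta+\delta)$. If $\be\ne\mathbf 0$, the vector
$\be/\max(\|\be\|_2,\lambda\|\be\|_\infty)$ lies in $V$. Moreover $\|\be\|_\infty\le W$. Thus
$\|\be\|_2^2\le N(\be)\max(\|\be\|_2,\lambda W)$, which implies
\[
\|\be\|_2^2\le N(\be)^2+N(\be)\lambda W .
\]
This proves the pathwise bound. The bound in expectation follows from $\E\Delta^2\lesssim r^2$ and $r\lambda=sh$.
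\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:clip}]
Since $x_+^2\le e^x$, we have $\E(X-8\beta)_+^2\le e^{(e-1)b-8\beta}\le(3n)^{-6}$. Next,
$|X\wedge8\beta-b|\le|X-b|\wedge8\beta$. For $0\le x\le8\beta$, \eqref{mgf} with $u=\pm x/(8\beta)$ gives
$\Prob(|X-b|>x)\le2e^{-x^2/(10\beta)}$. This proves the sub-Gaussian claim. Finally,
\[
\hL_S+\sum_{i\notin S}(\bX_i-8\beta\mathbf 1)_+
=\sum_{i\in[n]}(\bX_i-8\beta\mathbf 1)_++\sum_{i\in S}(\bX_i\wedge8\beta\mathbf 1-\bmu_0)\in\calZ^1(\beta),
\]
so $\E\delta^2\le|J|n^2(3n)^{-6}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:one}]
The divergence is $s$ times that of one group. Within a group, the rows other than $j$ have the same law
under both measures. Given these rows, the signal is in column $i$ with probability
$\pi_i=Q_i/\sum_{i'}Q_{i'}$, where $Q_i$ is the likelihood ratio of signal to background computed from these rows of
column $i$. By \eqref{chi}, the conditional $\chi^2$ divergence for row $j$ equals
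$(e^{\theta_j^2/b_j}-1)\sum_i\pi_i^2$.

By symmetry, $\E\sum_i\pi_i^2$ is the expectation of $\pi_1$ given that the signal is in column~$1$. Under
this conditioning the $Q_i$ are independent. By \eqref{chi}, $\E Q_1\le e^A$, and for $i\ge2$,
\[
\E Q_i^{-1}=\exp\Big(\sum_{j'\ne j}\frac{\theta_{j'}^2}{b_{j'}+\theta_{j'}}\Big)\le e^{2A}.
\]
For $g\ge2$, we have $\pi_1\le Q_1(g-1)^{-2}\sum_{i\ge2}Q_i^{-1}$. Hence $\E\sum_i\pi_i^2\le2e^{3A}/g$,
and this also holds for $g=1$. We conclude using $\KL\le\chi^2$, $e^x-1\le xe^x$ and $s/g\le2\nu$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:multi}]
We argue by downward induction on $m$, assuming the bound for all $l>m$. Let $\varepsilon=1/800$.
Let $\bomega^l$ collect the signs in $J_l$, and let $Z_1,\dots,Z_s$ be the data of the groups. These are i.i.d.\ given
$\bomega$, and the chain rule gives
\[
I_m=\sum_{\tau\in[s]}I(\bomega^{\le m};Z_\tau\mid Z_{<\tau}).
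\]
Fix $\tau$, and let $\bomega'$ be a conditionally independent copy of $\bomega$ given
$\mathcal F=(\bomega^{\le m},Z_{<\tau})$. The $\tau$-th term is at most the expected $\chi^2$ divergence of the law
of $Z_\tau$ given $\mathcal F$ from the pure background law. By \eqref{chi}, this expectation equals
\[
\frac1g\,\E\Big[\exp\Big(\varepsilon\sum_{l\in[M]}q_l\Big)-1\Big],\qquad
q_l=\frac1\varepsilon\sum_{j\in J_l}\frac{a_j^2}{b_j}\,\omega_j\omega_j'\in[-1,1].
\]
Telescoping gives
\begin{equation}\label{tele}
\exp\Big(\varepsilon\sum_lq_l\Big)-1\le\exp\Big(\varepsilon\sum_l|q_l|\Big)-1
\le\varepsilon\sum_le^{\varepsilon l}|q_l|\le\varepsilon\sum_l2^{l/8}|q_l| .
\end{equation}

Let $l>m$. By data processing,
$I(\bomega^l;\bomega')\le I(\bomega^l;\bfX\mid\bomega^{\le m})\le I_l$. If $\bomega^l$ and $\bomega'$ were
independent, $q_l$ would be sub-Gaussian with variance proxy $1/|J_l|$, so that $e^{|J_l|q_l^2/4}$ would have
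mean at most $\sqrt2$. The Donsker--Varadhan inequality and the induction hypothesis thus give
\[
\E q_l^2\le\frac{4(I_l+1/2)}{|J_l|}\le5\cdot2^{-l/2}.
\]
Using $|q_l|\le1$ for $l\le m$, we obtain
\[
\sum_l2^{l/8}\E|q_l|\le\sum_{l\le m}2^{l/8}+3\sum_{l\ge1}2^{-l/8}\le50\cdot2^{m/8}.
\]
By \eqref{tele}, $I_m\le50\varepsilon(s/g)2^{m/8}\le2^{m/8}\nu/8\le2^{m/2}K/8$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:uni}]
Write $b=b_1$. If $b\ge1$, the claim follows from \eqref{low2}, so assume that $b<1$. Choose an integer
$K\le C\Lambda$ such that $2\sum_{m>K}2^m/m!\le10^{-3}/n$.

By the Markov brothers' inequality, $|P'(0)|\le2K^2\max_{[0,1]}|P|$ for every polynomial $P$ of degree at most $K$.
The Hahn--Banach theorem then provides a signed measure $\chi$ on $[0,1]$ of total variation at most $2K^2$, whose
first moment is $1$ and whose moments of orders $0,2,\dots,K$ vanish. Let
$\gamma=K^{-2}\min(1,\sqrt{nb}/s)$. Complete $\gamma\chi_+$ and $\gamma\chi_-$ to probability measures
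$G_+$ and $G_-$ by adding equal masses at $0$.

Under the prior $\pi_\pm$, the excess intensities are i.i.d.\ with law $(1-\epsilon)\delta_0+\epsilon G_\pm$,
where $\epsilon=s/(100n)$. Markov's inequality gives $\pi_\pm(\calM^c)\le0.01$. Let $f_\pm$ be the
mass function of one count, and let $\partial f(x)=f(x-1)-f(x)$. Then $P_{b+\theta}=e^{\theta\partial}P_b$,
and $\partial$ has norm at most $2$ on $\ell_1$. Hence
\[
f_+-f_-=\epsilon\gamma\,\partial P_b+\rho,\qquad\|\rho\|_1\le10^{-3}/n .
\]
We have $f_++f_-\ge P_b$ and $\sum_x(\partial P_b)^2/P_b=1/b$. Distinguishing at each $x$ which of the two terms
is larger in absolute value, we get
\[
\sum_x\big(\sqrt{f_+}-\sqrt{f_-}\big)^2\le\sum_x\frac{(f_+-f_-)^2}{f_++f_-}
\le\frac{4\epsilon^2\gamma^2}b+2\|\rho\|_1\le\frac{0.01}n .
\]
So the two laws of $\bfX$ are within total variation distance $0.1$.

The prior means of $\bL(\bfM)$ differ by $4\tau$, where $\tau=s\gamma/400$. Its prior variances are at most $s/100$.
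Suppose that $\tau^2\ge s$, and consider the test that selects the prior mean nearest to a given estimator. Its
average error probability is at least $0.45$. By the inequalities of Markov and Chebyshev, it is at most
$R/\tau^2+0.02$, where $R$ is the maximal risk of the estimator on $\calM$. Thus $R^*\gtrsim\tau^2$. If
$\tau^2<s$, the same conclusion follows from \eqref{low1}. Finally, $\tau^2\gtrsim\Lambda^{-4}\min(nb,s^2)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cum}]
Index the entries by $e=(i,j)$. Write $\bfX=\mathbf Z+\mathbf Z'$, where the $Z_e$ are i.i.d.\ $\calP(b/2)$,
independent of everything else, and the $Z'_e$ are conditionally independent Poisson variables with means
$\vartheta_e=b/2+au_i\omega_j\ge0$. Let $\nabla_e$ be the forward difference in the variable $e$. For a polynomial $f$,
\[
\E[f(\mathbf z+\mathbf Z')\mid\bs u,\bomega]=e^{\bs\vartheta\cdot\nabla}f(\mathbf z),
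\]
and this series is finite. Put $G(\mathbf z)=\E f(\mathbf z+\mathbf Z')$. Let $\mathcal K_\alpha$ be the joint cumulant
of $\omega_1$ and the variables $\vartheta_e$, each repeated $\alpha_e$ times. As formal power series,
\[
\E[\omega_1e^{\bs\vartheta\cdot\bs x}]
=\Big(\sum_\alpha\frac{\mathcal K_\alpha}{\alpha!}\bs x^\alpha\Big)\E e^{\bs\vartheta\cdot\bs x}.
\]
Substituting $\bs x=\nabla$ gives
$\E[\omega_1f(\bfX)]=\sum_{|\alpha|\le D}\mathcal K_\alpha\E[\nabla^\alpha G(\mathbf Z)]/\alpha!$.
Parseval's identity for the Charlier polynomials and Jensen's inequality give
\[
\sum_\alpha\frac{(b/2)^{|\alpha|}}{\alpha!}\big(\E\nabla^\alpha G(\mathbf Z)\big)^2
=\E G(\mathbf Z)^2\le\E f(\bfX)^2 .
\]
Note that $\mathcal K_0=0$. By the Cauchy--Schwarz inequality, it therefore suffices to prove that
\begin{equation}\label{cumsum}
\sum_{d=1}^D\frac{(2a^2/b)^d}{d!}\sum_{e_1,\dots,e_d}
\mathrm{cum}(\omega_1,u_{i_1}\omega_{j_1},\dots,u_{i_d}\omega_{j_d})^2\le\frac14 .
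\end{equation}

View $e_1,\dots,e_d$ as a bipartite multigraph with $k$ columns and $m$ rows other than row~$1$. By
independence, the cumulant vanishes unless this graph is connected and contains row~$1$, which forces
$k+m\le d$. By symmetry of the signs, it also vanishes unless each of the $m$ other rows has even degree, which forces
$m\le d/2$.

The cumulant is a sum over partitions $\Pi$ of $d+1$ elements. Each term is $\pm(|\Pi|-1)!$ times a product
of moments of modulus at most $\epsilon^k$. Since $\sum_\Pi(|\Pi|-1)!\le(d+1)^d$, the cumulant is at most
$(2d)^d\epsilon^k$ in modulus. For each of the at most $4^d$ pairs $(k,m)$, there are at most $n^kp^md^{2d}$
sequences. Furthermore,
\[
(n\epsilon^2)^kp^m\le\bar\nu^{\,d-m}p^m\le\Gamma^d .
\]
Using $d!\ge(d/e)^d$, we see that the $d$-th term of \eqref{cumsum} is at most
$(32e\,d^3\Gamma a^2/b)^d\le5^{-d}$. These terms sum to at most $1/4$.
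\end{proof}

\end{document}
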